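\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{\it Remark\/}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\O{\mathcal O}
\def\V{\mathcal V}
\def\K{\mathcal K}
\def\ep{\varepsilon}

\begin{document}
\title[Noise selects the extinction profile]{Noise selects the extinction profile in fast diffusion stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We determine how solutions to the stochastic fast diffusion equation vanish, in the Sobolev subcritical range. Under a weak nondegeneracy condition on the noise, almost every solution that becomes extinct first acquires a constant sign and then converges in relative error to a separable solution whose profile has Morse index one. Unstable profiles, which all occur without noise, have probability zero. If the noise is nondegenerate in the whole domain, every nondegenerate stable profile of admissible sign has positive probability.}
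\end{abstract}

\maketitle

\section{Introduction}
We are concerned with the behaviour near the extinction time $\tau$ of solutions to
\begin{equation}\label{e1.1}
\left\{\begin{array}{l}
dX(t)-\Delta(|X(t)|^\alpha\,\mbox{\rm sign}\,X(t))\,dt=X(t)\,dW(t)\quad\mbox{in }(0,\infty)\times\O,\\
X=0\quad\mbox{on }(0,\infty)\times\partial\O,\qquad X(0)=x\quad\mbox{in }\O.
\end{array}\right.
\end{equation}
Here $\O\subset\R^d$, $d\ge1$, is a smooth bounded connected open set and $W=\sum_{k\ge1}f_k\beta_k$, with independent real Brownian motions $\beta_k$ on a complete filtered probability space. Our standing assumptions are
\begin{equation}\label{e1.2}
\frac{(d-2)_+}{d+2}<\alpha<1,\qquad \sum_{k\ge1}|f_k|^2_{H^m(\O)}<\infty\quad\mbox{for some }m>2+\frac d2 .
\end{equation}

For $W=0$ and $\alpha=1/2$, (\ref{e1.1}) models the diffusion of a plasma across a magnetic field. Berryman and Holland \cite{BH} showed that the density settles into a definite shape as it vanishes, and that this profile solves a Lane--Emden equation. For $x\ge0$, convergence to a single profile is due to \cite{FS}, convergence in relative error to \cite{BGV}, and sharp rates to \cite{BF,CMS}. For data that change sign, the published convergence theorems require an isolated profile or an analytic nonlinearity (see \cite{A}). Stability of profiles is studied in \cite{AK1,AK2}. Without noise, each of the infinitely many Lane--Emden solutions is the profile of some solution, however unstable it is.

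For $W\ne0$, Barbu, Da Prato and R\"ockner \cite{BDR} proved that $\P(\tau<\infty)>0$ for small $x$. Further extinction results, some of them with probability one, are in \cite{BDR2,RW,G,HLL}. These works concern the finiteness and the size of $\tau$. To our knowledge neither the rate nor the profile of extinction has been found, except for spatially constant noise, which a change of time removes.

We prove the stochastic counterpart of the theorems of \cite{BH,FS,BGV}. Our main result is that the noise, however weak, almost surely eliminates \emph{all} unstable profiles, for \emph{every} initial datum. No isolation or nondegeneracy of the profiles is assumed. In self-similar variables the noise decays exponentially, and these variables depend on the future through $\tau$. So the martingale methods for avoiding unstable equilibria, which go back to \cite{P}, do not apply directly. We show instead that $\tau$ is too sensitive to Cameron--Martin shifts along paths with an unstable profile for such paths to have positive measure.

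Several tools are borrowed. The transformation into a random PDE is that of \cite{BR,G}. Rayleigh quotients were used in \cite{BH}, and the \L ojasiewicz--Simon method is from \cite{S,FS}. Growth estimates are combined with covering arguments in deterministic generic regularity theory, e.g.\ in \cite{FRS,DHS}. Controllability was used in \cite{GHL} to reach a stable blow-up profile with positive probability.

Our notation is as follows. We write $r^{[a]}=|r|^a\,\mbox{\rm sign}\,r$ and
$$p=1/\alpha,\qquad q=p+1,\qquad\theta=1/(1-\alpha),$$
so that $\alpha\theta=\theta-1=1/(p-1)$. The norms of $L^r(\O)$, $H^{-1}(\O)$ and $C^2(\bar\O)$ are $|\cdot|_r$, $|\cdot|_{-1}$ and $\|\cdot\|$, with $|y|_{-1}=|\nabla(-\Delta)^{-1}y|_2$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $(\lambda_j,e_j)$ are the Dirichlet eigenpairs of $-\Delta$. By (\ref{e1.2}) the embeddings $H^1_0\subset L^q$ and $L^{1+\alpha}\subset H^{-1}$ are compact.

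\section{The main results}
\begin{definition}\label{d2.1}
Let $x\in L^{1+\alpha}(\O)$. A solution to (\ref{e1.1}) is a continuous adapted process $X$ in $H^{-1}$ which $\P$-a.s.\ belongs to $L^{1+\alpha}((0,T)\times\O)$ for all $T$ and satisfies, for all $j$ and $t$,
$$\langle X(t),e_j\rangle=\langle x,e_j\rangle+\int_0^t\langle X^{[\alpha]},\Delta e_j\rangle\,ds+\sum_k\int_0^t\langle Xf_k,e_j\rangle\,d\beta_k .$$
\end{definition}
There is a unique solution. It is a Markov process, and $x\mapsto X(t)$ is Lipschitz from $H^{-1}$ to $L^2(\Omega;H^{-1})$, locally uniformly in $t$ (see \cite[Chapter 4]{PR}, \cite{RRW}). We put $\tau=\inf\{t:X(t)=0\}$ and, on $\{\tau<\infty\}$,
$$\Theta(t)=(\tau-t)^{1-\theta}X(t)^{[\alpha]},\qquad t<\tau .$$

A \emph{profile} is a nonzero solution $V\in H_0^1(\O)$ to
\begin{equation}\label{e2.1}
-\Delta V=\theta V^{[p]}.
\end{equation}
Equivalently, $(T-t)^\theta V^{[p]}$ solves (\ref{e1.1}) with $W=0$. Profiles belong to $C^2(\bar\O)$. We give the set $\V$ of profiles the uniform metric. For $V\in\V$ let $b=p|V|^{p-1}$, and let $0<\nu_1<\nu_2\le\cdots$ and $\phi_j\in C^2(\bar\O)$ be given by
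\begin{equation}\label{e2.2}
-\Delta\phi_j=\nu_jb\phi_j,\qquad\phi_j|_{\partial\O}=0,\qquad\langle b\phi_i,\phi_j\rangle=\delta_{ij}.
\end{equation}
By unique continuation \cite{FG}, $V$ and all eigenfunctions are nonzero a.e. In particular the $\phi_j$ are complete in $H^1_0$.

We call $V$ \emph{stable} if $\nu_2\ge\theta$, that is, if it has Morse index one as a solution to (\ref{e2.1}). Note that $V$ is itself an eigenfunction, with eigenvalue $\theta-1$. Hence $\nu_1=\theta-1$ if $V$ has constant sign. If $V$ changes sign, then $\nu_1<\nu_2\le\theta-1$ and $V$ is unstable.

The first theorem holds for any noise.

\begin{theorem}\label{t1}
Let $0\ne x\in L^{1+\alpha}(\O)$. Then $\P(\tau<\infty)>0$, and the following hold $\P$-a.s.\ on $\{\tau<\infty\}$.
\begin{itemize}
\item[(i)] As $t\uparrow\tau$, both $(\tau-t)^{-\theta}|X(t)|_{-1}$ and $(\tau-t)^{-\theta}|X(t)|_\infty$ stay between two positive random constants.
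\item[(ii)] Every sequence $t_n\uparrow\tau$ has a subsequence along which $\Theta(t_n)$ converges in $L^\infty(\O)$ to a profile.
\item[(iii)] If one of these limits $V$ has constant sign, as is the case for $x\ge0$, then
\begin{equation}\label{e2.3}
\lim_{t\uparrow\tau}\left|\frac{X(t)}{(\tau-t)^\theta V^{[p]}}-1\right|_\infty=0 .
\end{equation}
\end{itemize}
\end{theorem}

For selection, the noise must not be orthogonal to the instabilities.

\begin{hypothesis}\label{h}
For each unstable $V\in\V$ there is $k$ with $\langle f_kV^{[p]},\phi_1\rangle\ne0$. If moreover $V$ has constant sign, there are $l$ and $j\ge2$ with $\nu_j<\theta$ and $\langle f_lV^{[p]},\phi_j\rangle\ne0$.
\end{hypothesis}

Here is our main result.

\begin{theorem}\label{t2}
Assume Hypothesis \ref{h} and let $0\ne x\in L^{1+\alpha}(\O)$ be arbitrary. Then, $\P$-a.s.\ on $\{\tau<\infty\}$, there is a stable profile $V$ such that (\ref{e2.3}) holds. In particular, on some time interval ending at $\tau$ the solution is strictly positive in $\O$ or strictly negative in $\O$. If $x\ge0$, Hypothesis \ref{h} is needed only for positive profiles.
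\end{theorem}

It has the following converse.

\begin{theorem}\label{t3}
Assume that the uniform closure of $\mbox{\rm span}\{f_k\}$ contains $C_c(\O)$. Let $V$ be a positive profile with $\nu_2>\theta$, and let $x\in L^{1+\alpha}(\O)$ with $x_+\ne0$. Then, with positive probability, $\tau<\infty$ and (\ref{e2.3}) holds for this $V$. The same is true for $-V$ if $x_-\ne0$.
\end{theorem}

\begin{remark}\em
Hypothesis \ref{h} does not depend on the sizes of the $f_k$. Here are some examples.

(a) It holds if the closure of $\mbox{span}\{f_k\}$ in $L^2(\O)$ contains $L^2(\O_0)$ for some nonempty open $\O_0\subset\O$, since $V^{[p]}\phi_j\neq0$ a.e. Thus the noise may be confined to an arbitrarily small ball. The noise $f_k=c_ke_k$ of \cite{BDR}, subject to (\ref{e1.2}) and with all $c_k\ne0$, satisfies the assumptions of all three theorems.

(b) If $x\ge0$, finitely many of the $f_k$ in (a) suffice. Otherwise there would be positive profiles $V_n$ and normalized eigenfunctions $\phi^n$, with eigenvalues below $\theta$, such that $\langle f_kV_n^p,\phi^n\rangle=0$ for $k\le n$. The positive profiles form a compact set \cite{GS}, and a limit would give an eigenfunction vanishing on $\O_0$.

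(c) If $d=1$, a single Brownian motion suffices for all $x$. Indeed $\V$ is countable, and $a\mapsto\langle e^{a\xi}V^{[p]},\phi_j\rangle$ is entire and not identically zero. So $W=e^{a\xi}\beta_1$ works for all but countably many $a\in\R$.

Some hypothesis is necessary, since an even noise preserves oddness.
\end{remark}

\begin{remark}\em
On a ball there is only one positive profile $V_*$ \cite{GNN}, so in Theorem \ref{t2} we have $V=\pm V_*$ for every $x$. On a thin annulus positive radial profiles are unstable (test with $\xi_1V/|\xi|$, cf.\ \cite{AK2}), so $V$ is almost surely nonradial, even for radial $x$.

The range of $\alpha$ is optimal. For $d\ge3$ and $\alpha\le\frac{d-2}{d+2}$, a star-shaped domain has no bounded profile, by Pohozaev's identity. Compared with \cite{BDR}, we take a smoother noise and omit the additional nonlinearity $\tilde\Psi$. We do not discuss when $\P(\tau<\infty)=1$.
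\end{remark}

\section{The random equation}
Let $\mu:[0,T]\to C^2(\bar\O)$ be bounded and measurable. Given $X$, put $Y=e^{-\mu}X$ and $v=Y^{[\alpha]}$. We call $X$, or $v$, a \emph{strong solution driven by $\mu$} if
$$v\in L^\infty((0,T)\times\O)\cap L^2(0,T;H^2\cap H^1_0),\qquad Y\in H^1(0,T;L^2),$$
and
\begin{equation}\label{e3.1}
\partial_tY=L_\mu v:=e^{-\mu}\Delta(e^{\alpha\mu}v).
\end{equation}
We shall use two invariances. First, $X$ is also driven by $\mu-\mu(t_0)$, for any fixed $t_0$. Second, the \emph{rescaled solution} $r^{-\theta}X(t_0+r\,\cdot)$ is driven by $\mu(t_0+r\,\cdot)$.

If $\|\mu\|\le M$, then $L_\mu v=\mbox{div}(a\nabla v)+a_1\cdot\nabla v+a_0v$, with $a=e^{(\alpha-1)\mu}$ and $|a-1|+|\nabla a|+|a_1|+|a_0|\le C\|\mu\|$. Hence, with constants depending on $M$,
\begin{equation}\label{e3.2}
|L_\mu v-\Delta v|_{-1}\le C\|\mu\|\,|\nabla v|_2,\qquad|L_\mu v-\Delta v|_2\le C\|\mu\|\,|v|_{H^2}.
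\end{equation}
Testing (\ref{e3.1}) with $v$ gives
\begin{equation}\label{e3.3}
\frac d{dt}|v|_q^q+c|\nabla v|_2^2\le C(1+|v|_q^q).
\end{equation}

\begin{lemma}\label{l3.1}
Consider strong solutions on $[0,T]$ driven by paths with $\|\mu\|\le M$, and let $0<t_*<T$.
\begin{itemize}
\item[(a)] On $[t_*,T]$, $|v(t)|_\infty$ is bounded in terms of $M,T,t_*,|v(0)|_q$. On $[0,T]$ it is bounded in terms of $M,T,|v(0)|_\infty$.
\item[(b)] Let $U$ be Lipschitz on $[0,T]\times\bar\O$ and zero on $\partial\O$. If uniformly bounded solutions $v_n$ converge to $U$ in measure, then $\sup_{[t_*,T]}|v_n(t)-U(t)|_\infty\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use De Giorgi's iteration, with $U=0$ in case (a). For $\kappa>0$ and $j\ge0$ put
$$\ell_j=U+\kappa(2-2^{-j}),\qquad w_j=(v-\ell_j)_+,\qquad t_j=t_*(1-2^{-j}),$$
$$A_j=\{t>t_j,\ v>\ell_j\},\qquad y_j=\iint_{A_j}(1+|v|^q).$$
The function $G_j=p\int_{\ell_j}^v|s|^{p-1}(s-\ell_j)_+\,ds$ satisfies
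$$cw_j^q\le G_j\le C(1+|v|^q)1_{\{v>\ell_j\}},\qquad\partial_tG_j=w_j\partial_tY-(Y-\ell_j^{[p]})_+\partial_tU.$$
Test (\ref{e3.1}) with $w_j$ times a cutoff that rises from $0$ to $1$ on $[t_j,t_{j+1}]$. We obtain, with $C$ independent of $\kappa$,
$$\sup_{t\ge t_{j+1}}|w_j|_q^q+\int_{t_{j+1}}^T|\nabla w_j|_2^2\,dt\le C2^jy_j.$$
Let $\bar q=2+2q/d$, which exceeds $q$ by (\ref{e1.2}). The Gagliardo--Nirenberg inequality reads $|w|_{\bar q}^{\bar q}\le C|\nabla w|_2^2|w|_q^{2q/d}$. On $A_{j+1}$ we have $w_j\ge\kappa2^{-j-1}$, and so $1+|v|^q\le C2^{j\bar q}(\kappa^{-\bar q}+\kappa^{q-\bar q})w_j^{\bar q}$. Therefore
$$y_{j+1}\le C^{j+1}(\kappa^{-\bar q}+\kappa^{q-\bar q})\,y_j^{1+2/d}.$$
If $(\kappa^{-\bar q}+\kappa^{q-\bar q})y_0^{2/d}$ is small, then $y_j\to0$, so $v\le U+2\kappa$ for $t\ge t_*$. The same applies to $-v$ and $-U$.

For (a), $y_0$ is bounded by (\ref{e3.3}) and we take $\kappa$ large. If $\kappa\ge|v(0)|_\infty$, no cutoff is needed. For (b), $y_0\to0$ as $n\to\infty$ for each fixed $\kappa$.
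\end{proof}

\begin{lemma}\label{l3.2}
There are $\ep_0,C>0$, depending only on $\O$, with the following property. Let $\|\mu\|\le\ep_0$, $z\in H^1(0,T;L^2)$, $w\in L^2(0,T;H^2)$ and $w_+\in L^2(0,T;H_0^1)$. Suppose that $\{z>0\}=\{w>0\}$ and that $\partial_tz\le e^{-\mu}\Delta w+F$ on this set. Then, for $s<t$,
$$|z_+(t)|_1+\int_s^t|w_+|_1\le C|z_+(s)|_1+C\int_s^t|F|_1 .$$
\end{lemma}

\begin{proof}
Fix $\psi(\xi)=R-|\xi|^2/(2d)$ with $\psi\ge1$ on $\O$. For small $\ep_0$ we have $\Delta(e^{-\mu}\psi)\le-1/2$. Kato's inequality gives $\int_{\{w>0\}}e^{-\mu}\psi\,\Delta w\le\int_\O w_+\Delta(e^{-\mu}\psi)$. Hence $\frac d{dt}\langle z_+,\psi\rangle\le-\frac12|w_+|_1+\langle|F|,\psi\rangle$.
\end{proof}

If $\mu$ is continuous, we may apply the lemma on short intervals, with $\mu-\mu(t_0)$ in place of $\mu$. So strong solutions obey the comparison principle and are unique. Let $D=\{x\in L^\infty(\O):x^{[\alpha]}\in H_0^1\}$.

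\begin{lemma}\label{l3.3}
For $x\in D$, the solution to (\ref{e1.1}) is $\P$-a.s., on every $[0,T]$, the strong solution driven by
\begin{equation}\label{e3.4}
\mu(t)=W(t)-\frac t2\sum_kf_k^2 .
\end{equation}
For $x\in L^{1+\alpha}(\O)$ we have $\P(X(t)\in D)=1$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
For $\mu=0$ and $0\neq x\in D$ there is a strong solution $Z$, with $|Z(t)|_\infty\le|x|_\infty$ and
$$|\nabla Z^{[\alpha]}(t)|_2^2+2\alpha|x|_\infty^{\alpha-1}\int_0^t|\Delta Z^{[\alpha]}|_2^2\,ds\le|\nabla x^{[\alpha]}|_2^2 .$$
This classical estimate comes from testing the implicit scheme $Z_{i+1}-Z_i=h\Delta Z_{i+1}^{[\alpha]}$ with $Z_{i+1}^{[\alpha]}-Z_i^{[\alpha]}$.

Let $\mu_n(t)=\mu(\lfloor nt\rfloor/n)$. We get a strong solution $X_n$ driven by $\mu_n$ by following the deterministic flow between the times $i/n$ and multiplying at each of them by $e^\delta$, where $\delta$ is the last increment of $\mu$. This Gaussian increment is independent of the function it multiplies. Uniformly on $\O$, the quantities $\E e^{2\alpha\delta}-1$, $\E(e^{2\alpha\delta}\nabla\delta)$ and $\E(e^{2\alpha\delta}|\nabla\delta|^2)$ are $O(1/n)$. So $\E|\nabla(e^{\alpha\delta}u)|_2^2\le(1+C/n)|\nabla u|_2^2$ for $u\in H^1_0$. Iterating, we find
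$$\E\Big(K_n^{\alpha-1}\int_0^T|\Delta X_n^{[\alpha]}|_2^2\,dt\Big)\le C,\qquad K_n=\sup_{[0,T]}|X_n|_\infty .$$
By Lemma \ref{l3.1}(a), $\sup_nK_n<\infty$ a.s. By Fatou's lemma there is a.s.\ a subsequence along which all the norms in the definition of a strong solution are bounded. Then $Y_n=v_n^{[p]}$ is bounded in $H^1((0,T)\times\O)$, hence compact in $L^2$, and any limit is a strong solution driven by $\mu$.

The pairs $(\mu,Y)\in C([0,T];C^2)\times C([0,T];L^2)$ that are strong solutions with $Y(0)=x$ form an $F_\sigma$ set. By uniqueness it projects injectively onto the first factor. By the Lusin--Souslin theorem, $\mu\mapsto Y$ is a Borel map on a Borel set. Since $T$ is arbitrary, $Y$ is adapted. Since $de^\mu=e^\mu dW$, It\^o's product rule shows that $e^\mu Y$ solves (\ref{e1.1}).

For $x\in L^{1+\alpha}$, take $x_n\in D$ with $x_n\to x$ in $L^{1+\alpha}$. Along a subsequence the corresponding solutions converge to $X$ in $H^{-1}$ for a.e.\ $(t,\omega)$. Lemma \ref{l3.1}(a), (\ref{e3.3}) and Fatou's lemma give the last assertion.
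\end{proof}

We now apply the Markov property at times $t_n\downarrow0$ for which $X(t_n)\in D$ a.s. Note that $\tau>0$, that $x\ge0$ implies $X\ge0$, and that $x_+\ne0$ implies $X(t)_+\ne0$ for small $t$, by continuity in $H^{-1}$. So \emph{it suffices to prove the three theorems for $x\in D$}, which we assume from now on. The path (\ref{e3.4}) is a.s.\ locally H\"older continuous in $C^2(\bar\O)$ with exponent $1/3$.

\section{Proof of Theorem \ref{t1}}
\emph{Step 1: the rate.} Put $H=|Y|_{-1}^2$, $I=|v|_q^q=\langle Y,v\rangle$ and $J=|\nabla v|_2^2$. Then
$$I^2\le HJ,\qquad I^{2/q}\le CJ,\qquad H^{(1+\alpha)/2}\le CI.$$
As long as $t<\tau$ and $\ep(t)=\|\mu(t)\|$ is small, (\ref{e3.2}) gives
\begin{equation}\label{e4.1}
H'=-2I+O(\ep\sqrt{HJ}),\qquad I'=-(1+\alpha+O(\ep))J\le-cI^{2/q}.
\end{equation}
Thus $I^{1-2/q}$ decreases at least linearly, and $1-2/q=\frac{1-\alpha}{1+\alpha}$.

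The inequality $I'\le-cI^{2/q}$ also holds for $e^{-W}X$ in place of $Y$ while $\|W\|$ is small, because the extra term $-\frac12\sum f_k^2\,e^{-W}X$ in its equation is dissipative. With positive probability $W$ stays small on any given interval, so $\P(\tau<\infty)>0$.

The rest of the proof is pathwise. Let $\tau<\infty$, normalize $\mu(\tau)=0$, and take $t$ close to $\tau$. Then $\ep(t)\le K(\tau-t)^{1/3}$ for some $K$, and (\ref{e4.1}) yields
\begin{equation}\label{e4.2}
\tau-t\le CI^{\frac{1-\alpha}{1+\alpha}}.
\end{equation}
Consider $R=|Y|_{1+\alpha}/|Y|_{-1}=I^{1/(1+\alpha)}H^{-1/2}$. Both $I/H$ and $\sqrt{J/H}$ are at most $J/I$. Hence, with $a=\frac{1-\alpha}{3(1+\alpha)}$,
\begin{equation}\label{e4.3}
(\log R)'=-\frac JI+\frac IH+O\Big(\ep\frac JI\Big)\le-C\ep\frac{I'}I\le-CK(I^a)'.
\end{equation}
So $R$ is bounded near $\tau$, that is, $I\asymp H^{(1+\alpha)/2}$. Moreover
$$(H/I)'\ge-2+(1+\alpha-C\ep)HJ/I^2\ge-1,$$
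and $H/I\asymp H^{(1-\alpha)/2}\to0$ as $t\uparrow\tau$. Thus $H^{(1-\alpha)/2}\le C(\tau-t)$. Together with (\ref{e4.2}), this gives $|Y|_{-1}\asymp|Y|_{1+\alpha}\asymp(\tau-t)^\theta$. Lemma \ref{l3.1}(a), applied to $r^{-\theta}X(\tau-r+r\,\cdot)$, completes the proof of (i).

\smallskip
\emph{Step 2: limit points.} Let $s=-\log(\tau-t)$, $y(s)=(\tau-t)^{-\theta}Y(t)$ and $\bar v=y^{[\alpha]}$. Define
$$E(u)=\frac12|\nabla u|_2^2-\frac\theta q|u|_q^q,\qquad F(y)=\frac{|y|_{1+\alpha}^{1+\alpha}}{1+\alpha}-\frac\theta2|y|_{-1}^2,\qquad g=|E'(\bar v)|_{-1},$$
where $E'(\bar v)=-\Delta\bar v-\theta y$. Direct computation gives, for any $V\in\V$,
\begin{equation}\label{e4.4}
\theta F(y)=E(\bar v)-\tfrac12g^2,\qquad|\nabla(\bar v-V)|_2\le g+\theta|y-V^{[p]}|_{-1}.
\end{equation}
Likewise $|\nabla\bar v|_2\le g+C$. Since $y'=L_\mu\bar v+\theta y$, (\ref{e3.2}) gives $|y'+E'(\bar v)|_{-1}\le Ce^{-s/3}(1+g)$. For large $s$ it follows that
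$$F(y)'=\langle E'(\bar v),y'\rangle_{-1}\le-\tfrac12g^2+Ce^{-2s/3}.$$
Put $\gamma=g+e^{-s/3}$ and $\tilde F=F(y)+C_1e^{-2s/3}$, with $C_1$ large. Then
\begin{equation}\label{e4.5}
\tilde F'\le-\tfrac14\gamma^2,\qquad|y'|_{-1}\le C\gamma .
\end{equation}
By Step 1, $\tilde F$ is bounded, so $\int^\infty\gamma^2ds<\infty$.

Given $s_n\to\infty$, pick $s_n'\in[s_n,s_n+1]$ with $g(s_n')\to0$. A subsequence of $\bar v(s'_n)$ converges weakly in $H_0^1$ and strongly in $L^q$ to a solution $V$ of (\ref{e2.1}), and $V\ne0$ by Step 1. By (\ref{e4.5}) and (\ref{e4.4}), $\bar v(s_n+\cdot)\to V$ in $L^2_{loc}(\R;H^1_0)$. Apply Lemma \ref{l3.1}(b) to the rescaled solutions, with $U=(1-t)^{\theta-1}V$. We find that every sequence $t_n\uparrow\tau$ has a subsequence such that, for some $V\in\V$ and all $\rho\in(0,1)$,
\begin{equation}\label{e4.6}
\sup\Big\{|\Theta(t)-V|_\infty:\ \rho\le\frac{\tau-t}{\tau-t_n}\le\frac1\rho\Big\}\to0 .
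\end{equation}
This proves (ii).

\smallskip
\emph{Step 3: convergence.} Suppose that a limit point $V$ has constant sign, say $V>0$. We need the \L ojasiewicz--Simon inequality in a full $H_0^1$ neighbourhood of $V$: for some $\sigma\in(0,1/2]$,
\begin{equation}\label{e4.7}
|E(u)-E(V)|^{1-\sigma}\le C|E'(u)|_{-1}.
\end{equation}
To prove it, let $\pi$ be the orthogonal projection of $H^1_0$ onto the finite-dimensional space $\mathcal N=\ker E''(V)$, and put
$$\Phi(u)=u-\theta(-\Delta)^{-1}u^{[p]}+\pi(u-V).$$
The map $\Phi$ is $C^1$ on $H_0^1$. It is real analytic near $V$ in $C^1(\bar\O)\cap H^1_0$, because $(V+h)^p=V^p(1+h/V)^p$ and $|h/V|_\infty\le C|h|_{C^1}$ by Hopf's lemma. In both spaces $\Phi'(V)$ is an injective compact perturbation of the identity. So $\Phi$ has a local $C^1$ inverse $\Gamma$ in $H_0^1$, and $e=E\circ\Gamma|_{\mathcal N}$ is analytic near $0$.

For $\zeta=\pi(u-V)$ we have $|u-\Gamma(\zeta)|_{H^1_0}\le C|\Phi(u)-\zeta|_{H_0^1}=C|E'(u)|_{-1}$. Since $E$ is $C^2$, it follows that
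$$|E(u)-e(\zeta)|\le C|E'(u)|_{-1}^2,\qquad|\nabla e(\zeta)|\le C|E'(u)|_{-1}.$$
The classical \L ojasiewicz inequality $|e(\zeta)-e(0)|^{1-\sigma}\le C|\nabla e(\zeta)|$ now gives (\ref{e4.7}).

The function $\mathcal E=\tilde F-F(V^{p})$ is positive and decreases to $0$. While $|y-V^p|_{-1}\le\delta$, with $\delta$ small, we have $\mathcal E^{1-\sigma}\le C\gamma$. For small $g$ this follows from (\ref{e4.4}) and (\ref{e4.7}), and otherwise it is trivial. By (\ref{e4.5}), $|y'|_{-1}\le-C(\mathcal E^\sigma)'$ there. Starting from a time at which $|y-V^p|_{-1}+C\mathcal E^\sigma<\delta$, the curve $y$ never leaves this ball and has finite length. So $V$ is the only limit point, and $\Theta(t)\to V$ in $L^\infty$.

\smallskip
\emph{Step 4: the relative error.} For $t\in[0,1/2]$ let $v_r(t)=r^{1-\theta}v(\tau-r+rt)$ and $U=(1-t)^{\theta-1}V$. As $r\to0$, $v_r\to U$ uniformly and the driving path $\mu_r$ tends to $0$. Let $\zeta=(-\Delta)^{-1}1$, so that $0<\zeta\le CV$ in $\O$, and put
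$$v^\pm=U\pm\kappa\zeta\pm\delta(1-4t)_+ .$$
If $\delta=0$ and $\kappa$ is small, then
$$\pm\big(\partial_t(v^\pm)^{[p]}-\Delta v^\pm\big)=\kappa\pm p\big(|v^\pm|^{p-1}-U^{p-1}\big)\partial_tU\ge\kappa(1-CV^p).$$
This is at least $\kappa/2$ on $\{V\le a\}$, for some fixed $a>0$.

Fix $\kappa$. By continuity, $\pm(\partial_t(v^\pm)^{[p]}-L_{\mu_r}v^\pm)\ge0$ on $\{V\le a\}$ for all small $\delta$ and $r$. Choose such a $\delta$ with $0<\delta\le\kappa\min_{\{V\ge a\}}\zeta$, and then $r$ so small that also $|v_r-U|\le\delta$. The inequalities $v^-\le v_r\le v^+$ then hold at $t=0$, on $\partial\O$, and on $\{V\ge a\}$. By Lemma \ref{l3.2} they hold everywhere. So $|v_r(1/2)-U(1/2)|\le C\kappa V$ for all small $r$, and (\ref{e2.3}) follows. $\Box$

\section{Proof of Theorem \ref{t2}}
All driving paths in this section are continuous. We first record some facts about (\ref{e2.2}). By the min-max principle and elliptic bootstrap,
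\begin{equation}\label{e5.1}
\nu_j\ge cj^{2/d},\qquad|\phi_j|_\infty\le C\nu_j^a,
\end{equation}
with $a=a(d)$ and constants uniform on compact subsets of $\V$. The compact self-adjoint operator $\phi\mapsto(-\Delta)^{-1}(b\phi)$ on $H^1_0$ depends continuously on $V$ in norm. So if $V_n\to V$, the eigenvalues converge, and along a subsequence the eigenfunctions converge uniformly to a system (\ref{e2.2}) for $V$. For a fixed integer $N\ge1$ put
$$P_Vz=\Big(\sum_{j\le N}\langle z,\phi_j\rangle^2\Big)^{1/2}.$$
If $\nu_N(V)<\nu_{N+1}(V)$, it follows that
\begin{equation}\label{e5.2}
\sup_{|z|_1\le1}|P_{V'}z-P_Vz|\to0\quad\mbox{as }V'\to V.
\end{equation}

Let $T<1$. We say that a strong solution is \emph{$\delta$-close to $V$ on $[0,T]$} if
$$\|\mu(t)-\mu(0)\|\le\delta,\qquad|X(t)^{[\alpha]}-(1-t)^{\theta-1}V|_\infty\le\delta,\qquad0\le t\le T.$$
The equation is singular on the nodal set of $V$ and $\mu$ is rough in time. Nevertheless it can be linearized in $L^1$.

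\begin{lemma}\label{l5.1}
Let $X_n,\tilde X_n$ be $\delta_n$-close to $V$ on $[0,T]$, with $\delta_n\to0$. Suppose that they are driven by $\mu_n$ and $\mu_n+\lambda_n\int_0^\cdot g_n\,ds$, where $\lambda_n>0$ and $g_n\to g$ in $C([0,T];C^2)$. Let $z_n=(\tilde X_n-X_n)/\lambda_n$ and assume $|z_n(0)|_1\le1$. Then $\limsup|z_n(T)|_1\le C_V(1+\sup\|g\|)$. Along a subsequence there are numbers $c_j$ such that, for all $j$ and $t\le T$,
\begin{equation}\label{e5.3}
\langle z_n(t),\phi_j\rangle\to c_j(t)=(1-t)^{\nu_j}\Big(c_j+\int_0^t(1-s)^{\theta-\nu_j}\langle g(s)V^{[p]},\phi_j\rangle\,ds\Big).
\end{equation}
If all $g_n=0$, then along a subsequence we also have
\begin{equation}\label{e5.4}
\limsup|z_n(T)|_1\le C_V\sum_j|c_j(T)|.
\end{equation}
The constant $C_V$ is bounded on compact subsets of $\V$.
\end{lemma}

\begin{proof}
Normalize $\mu_n(0)=0$. Put $u_n=X_n^{[\alpha]}$, $\tilde u_n=\tilde X_n^{[\alpha]}$, $w_n=(\tilde u_n-u_n)/\lambda_n$ and $\hat z_n=e^{-\mu_n}z_n$. Then
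\begin{equation}\label{e5.5}
\partial_t\hat z_n=e^{-\mu_n}\Delta w_n+g_ne^{-\mu_n}\tilde X_n,\qquad\hat z_n=b_nw_n,
\end{equation}
where
$$b_n=pe^{-\mu_n}\int_0^1|s\tilde u_n+(1-s)u_n|^{p-1}ds\to(1-t)b\quad\mbox{uniformly}.$$
Lemma \ref{l3.2}, applied with both signs, gives for large $n$
\begin{equation}\label{e5.6}
\sup_t|\hat z_n|_1+\int_0^T|w_n|_1\,dt\le C_V(1+\sup\|g\|).
\end{equation}
Also $\Delta(e^{-\mu_n}\phi_j)+\nu_j(1-t)^{-1}b_n\phi_j\to0$ uniformly. Testing (\ref{e5.5}) with $\phi_j$, we see that
$$\frac d{dt}\langle\hat z_n,\phi_j\rangle+\frac{\nu_j}{1-t}\langle\hat z_n,\phi_j\rangle\to(1-t)^\theta\langle gV^{[p]},\phi_j\rangle\quad\mbox{in }L^1(0,T).$$
This gives (\ref{e5.3}) along any subsequence for which all $\langle z_n(0),\phi_j\rangle$ converge.

Now let $g_n=0$. We claim that $(\hat z_n)$ is relatively compact in $L^1((0,T)\times\O)$. Locally in $Q=(0,T)\times\{V\ne0\}$ and for large $n$, the functions $u_n$ and $\tilde u_n$ have the same sign and stay away from $0$. So the interior estimates for linear uniformly parabolic equations \cite[Chapters III, IV]{LSU} apply.

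By the De Giorgi--Nash estimate for $Y_n$, the functions $v_n=e^{-\alpha\mu_n}u_n$ are locally equicontinuous in $Q$. The equations $\partial_tv_n=(p|v_n|^{p-1})^{-1}L_{\mu_n}v_n$ thus have equicontinuous leading coefficients. The $W^{2,1}_r$ estimates with $r>d+2$ bound $\nabla v_n$ locally. The same holds for the second solution, so $1/b_n$ and $\nabla(1/b_n)$ are locally bounded in $Q$. Hence
$$\partial_t\hat z_n=e^{-\mu_n}\mbox{div}\big(b_n^{-1}\nabla\hat z_n+\hat z_n\nabla b_n^{-1}\big)$$
is locally a uniformly parabolic equation in divergence form with bounded coefficients. By (\ref{e5.6}), its solutions $\hat z_n$ are locally bounded and equicontinuous in $Q$.

By (\ref{e5.6}) again, short time intervals carry little mass, and
$$\int_0^T\!\!\int_{\{b\le\kappa\}}|\hat z_n|=\int_0^T\!\!\int_{\{b\le\kappa\}}b_n|w_n|\le C\kappa+o(1).$$
This proves the claim.

Let $z$ be an $L^1$ limit of $\hat z_n$. For a.e.\ $t$ we have $\langle z(t),\phi_j\rangle=c_j(t)$ for all $j$. Take $\varphi\in C_c^\infty(\{V\ne0\})$ with $|\varphi|\le1$. Its coefficients $\langle b\varphi,\phi_j\rangle$ are bounded by $|b|_1^{1/2}$. They decay faster than any power of $\nu_j$, because $b^{-1}\Delta$ maps $C_c^\infty(\{V\ne0\})$ into itself. By (\ref{e5.1}) the expansion of $\varphi$ converges uniformly. Taking the supremum over $\varphi$ gives $|z(t)|_1\le|b|_1^{1/2}\sum_j|c_j(t)|$.

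The right side is continuous for $t>0$, by (\ref{e5.1}) and $|c_j|\le|\phi_j|_\infty$. Lemma \ref{l3.2} gives $|\hat z_n(T)|_1\le C|\hat z_n(t)|_1$ for $t<T$. Average over $t\in(T-h,T)$, let $n\to\infty$, and then let $h\to0$. This gives (\ref{e5.4}).
\end{proof}

In the next two lemmas, $\K\subset\V$ is compact and $N,\nu$ satisfy
\begin{equation}\label{e5.7}
\nu<\theta,\qquad\nu_N(V)<\min\{\nu,\nu_{N+1}(V)\}\quad\mbox{for all }V\in\K.
\end{equation}

\begin{lemma}\label{l5.2}
For every large $L$ there are $\rho\in(0,1/2)$ and $\delta>0$ with the following property. Let $V,V'\in\K$ with $|V-V'|_\infty\le\delta$. Let $X,\tilde X$ be driven by the same path and be $\delta$-close to $V$ on $[0,1-\rho]$. If $z=\tilde X-X$ satisfies $|z(0)|_1\le LP_Vz(0)$, then
$$|z(1-\rho)|_1\le LP_{V'}z(1-\rho),\qquad P_{V'}z(1-\rho)\ge\rho^\nu P_Vz(0).$$
\end{lemma}

\begin{proof}
Fix $L$ and $\rho$, and suppose that there are counterexamples with $\delta_n\to0$. We may assume $V_n,V_n'\to V\in\K$. By uniqueness, $\lambda_n=|\tilde X_n(0)-X_n(0)|_1>0$. Apply Lemma \ref{l5.1} with $g_n=0$. By (\ref{e5.2}) and (\ref{e5.3}), along a subsequence,
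$$P_{V_n}z_n(0)\to A\ge1/L,\qquad P_{V_n'}z_n(1-\rho)\to B\ge\rho^{\nu_N}A>\rho^\nu A.$$
By (\ref{e5.4}) and (\ref{e5.1}), with constants depending only on $\K$ and $N$,
$$\limsup|z_n(1-\rho)|_1\le C_1B+C\sum_{j>N}\nu_j^a\rho^{\nu_j}\le\big(C_1+C_2L\rho^{\nu_{N+1}-\nu_N}\big)B.$$
Take $L\ge C_1+1$, and $\rho$ so small that $C_2L\rho^{\nu_{N+1}-\nu_N}<1$ on $\K$. Then both conclusions hold for large $n$, a contradiction.
\end{proof}

Fix $V_0\in\K$. A strong solution with extinction time $\tau$ is called \emph{$\eta$-trapped} if $|\tau-1|\le\eta$, $|\Theta(0)-V_0|_\infty\le\eta$, and
$$\|\mu(t)-\mu(0)\|\le\eta,\qquad\mbox{dist}_{L^\infty}(\Theta(t),\K)\le\eta,\qquad|\Theta(t')-\Theta(t)|_\infty\le\eta$$
whenever $0\le t\le t'<\tau$ and $\tau-t'\ge\eta(\tau-t)$. A trapped solution is allowed to drift along $\K$. For $g\in C([0,1/2];C^2)$, and with the eigenpairs of $V_0$, put
$$m_j(g)=\int_0^{1/2}(1-s)^{\theta-\nu_j}\langle g(s)V_0^{[p]},\phi_j\rangle\,ds,\qquad|g|=\sup_s\|g(s)\|.$$

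\begin{lemma}\label{l5.3}
Let $\mathcal G\subset C([0,1/2];C^2)$ be a finite-dimensional subspace on which $g\mapsto(m_j(g))_{j\le N}$ is injective. There are $\eta,C>0$ with the following property. Let $X,\tilde X$ be $\eta$-trapped, with $X(0)=\tilde X(0)$, and let their driving paths satisfy $\tilde\mu(t)-\mu(t)=\int_0^{t\wedge1/2}g\,ds$ with $g\in\mathcal G$. Then
\begin{equation}\label{e5.8}
|g|\le C|\tilde\tau-\tau|^{\theta-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\ne0$ and $z=\tilde X-X$. Both solutions are $C\eta$-close to $V_0$ on $[0,1/2]$. Use Lemma \ref{l5.1} with zero initial difference and $g$ normalized to the compact unit sphere of $\mathcal G$. By injectivity, there are $c,L>0$ such that, for all small $\eta$,
\begin{equation}\label{e5.9}
P_{V_0}z(1/2)\ge c|g|,\qquad|z(1/2)|_1\le LP_{V_0}z(1/2).
\end{equation}
Enlarge $L$ if necessary and take $\rho,\delta$ from Lemma \ref{l5.2}. We shall choose $\eta$ small in terms of these. In the induction below, constants do not depend on $\eta$ or $n$.

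Put $r_n=\rho^n(\tau-1/2)$, $t_n=\tau-r_n$ and $z_n=r_n^{-\theta}z(t_n)$. If $|\tilde\tau-\tau|>\eta r_0$, then (\ref{e5.8}) holds because $|g|$ is bounded by (\ref{e5.9}). Otherwise let $n_*\le\infty$ be the supremum of the $n$ with $|\tilde\tau-\tau|\le\eta r_n$. For $n\le n_*$ choose $V_n,\tilde V_n\in\K$ within $2\eta$ of $\Theta(t_n)$ and $\tilde\Theta(t_n)$ respectively, taking both equal to $V_0$ for $n=0$.

For $n<n_*$, the definition of trapping gives the following.
\begin{itemize}
\item The solutions $r_n^{-\theta}X(t_n+r_n\,\cdot)$ and $r_n^{-\theta}\tilde X(t_n+r_n\,\cdot)$ are $C\eta$-close to $V_n$ and $\tilde V_n$ on $[0,1-\rho]$. They are driven by the same path, since $\tilde\mu-\mu$ is constant after time $1/2$.
\item $|V_{n+1}-V_n|_\infty+|\tilde V_{n+1}-\tilde V_n|_\infty\le10\eta$.
\item Both $z_n$ and $z_{n+1}$ are within $C\eta$ of $\tilde V_n^{[p]}-V_n^{[p]}$ in $L^\infty$.
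\end{itemize}

We show by induction that, for $n\le n_*$,
\begin{equation}\label{e5.10}
|z_n|_1\le LP_{V_n}z_n,\qquad|\tilde V_n-V_n|_\infty\le\delta/2 .
\end{equation}
For $n=0$ this follows from (\ref{e5.9}). If it holds for some $n<n_*$, then Lemma \ref{l5.2} applies with $V=V_n$. For both $V'=V_n$ and $V'=V_{n+1}$ it gives
\begin{equation}\label{e5.11}
|z_{n+1}|_1\le LP_{V'}z_{n+1},\qquad P_{V'}z_{n+1}\ge\rho^{\nu-\theta}P_{V_n}z_n .
\end{equation}
The choice $V'=V_{n+1}$ gives the first part of (\ref{e5.10}) for $n+1$. The choice $V'=V_n$ gives
$$(\rho^{\nu-\theta}-1)P_{V_n}z_n\le P_{V_n}(z_{n+1}-z_n)\le C\eta.$$
Since $\nu<\theta$, we get $|z_n|_1\le C\eta$, and so $|\tilde V_n^{[p]}-V_n^{[p]}|_1\le C\eta$. By compactness of $\K$, this implies $|\tilde V_n-V_n|_\infty\le\delta/4$ if $\eta$ is small. The second part of (\ref{e5.10}) for $n+1$ follows.

By (\ref{e5.9}) and (\ref{e5.11}), $c\rho^{n(\nu-\theta)}|g|\le P_{V_n}z_n\le C$ for all finite $n\le n_*$. So $n_*<\infty$. Since $\eta r_{n_*+1}<|\tilde\tau-\tau|$, we obtain (\ref{e5.8}).
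\end{proof}

We now turn to probability. We may work on the canonical space $\Omega$ of $(\beta_k)$. Let $\Omega_0$ be a Borel set of full measure on which (\ref{e3.4}) is locally $1/3$-H\"older and $X$ is the strong solution driven by it. We treat two cases.

\smallskip
\emph{Case 1.} Let $\K=\K_M$ be the set of sign-changing profiles with $|V|_\infty\le M$, and let $V_0\in\K_M$. Testing (\ref{e2.1}) with $V_\pm$ gives $\theta|V_\pm|_\infty^{p-1}\ge\lambda_1$, so $\K_M$ is compact. Take $N=1$ and $\nu\in(\max_\K\nu_1,\theta-1)$. By Hypothesis \ref{h} there is a constant path $g_1=f_k$ with $m_1(g_1)\ne0$. On $\mathcal G=\R g_1$, (\ref{e5.8}) holds with exponent $\theta-\nu>1$.

\smallskip
\emph{Case 2.} Let $\K=\{V_0\}$, where $V_0$ is unstable and has constant sign. Now $\nu_1=\theta-1$, so one direction no longer suffices. Take $k,l,j$ from Hypothesis \ref{h}. Since $\nu_j\ne\nu_1$, there is a continuous $\chi$ with
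$$\int_0^{1/2}\chi(s)(1-s)^{\theta-\nu_1}ds=0\ne\int_0^{1/2}\chi(s)(1-s)^{\theta-\nu_j}ds.$$
Put $g_1=f_k$ and $g_2=\chi f_l$. Then $m_1(g_1)\ne0$, $m_1(g_2)=0$ and $m_j(g_2)\ne0$. Let $N$ be the number of eigenvalues below $\theta$, and fix $0<\gamma<\theta-\nu_N$. On $\mbox{span}\{g_1,g_2\}$, (\ref{e5.8}) holds with exponent $\gamma$. Apply Lemma \ref{l5.3} again, with $N=1$ and $\nu=\theta-1+\gamma/2$. On $\R g_1$, (\ref{e5.8}) then holds with exponent $1-\gamma/2$. We use the smaller of the two values of $\eta$.

\smallskip
In either case, fix $t_*,r>0$. Let $A$ be the set of $\omega\in\Omega_0$ for which $r^{-\theta}X(t_*+r\,\cdot)$ is $\eta$-trapped. This set is Borel, because $X$ is continuous in $L^2$ and, by lower semicontinuity of $|\cdot|_\infty$, the conditions can be checked at countably many times. We claim that
\begin{equation}\label{e5.12}
\P(A)=0 .
\end{equation}

Let $h_i\in\Omega$ be the Cameron--Martin path, with a single nonzero coordinate, whose addition to $\omega$ changes $W(t)$ by $\int_0^{((t-t_*)/r)_+\wedge1/2}g_i\,ds$. For $\omega\in\Omega$ consider the Borel set
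$$B=\Big\{\lambda:\ \omega+\sum_i\lambda_ih_i\in A\Big\},$$
where $\lambda\in\R$ in Case 1 and $\lambda\in\R^2$ in Case 2. By uniqueness of strong solutions, the solutions attached to two points of $B$ agree at time $t_*$. So Lemma \ref{l5.3} applies to their rescalings.

Split $B$ into $n$ Borel pieces, on each of which the rescaled extinction time varies by at most $1/n$. In Case 1, each piece has diameter at most $Cn^{-(\theta-\nu)}$, so $B$ has measure at most $Cn^{1-(\theta-\nu)}$. In Case 2, each piece has diameter at most $Cn^{-\gamma}$, and its sections parallel to the $\lambda_1$ axis have diameter at most $Cn^{-1+\gamma/2}$. By Fubini's theorem, $B$ has measure at most $Cn^{-\gamma/2}$.

Letting $n\to\infty$, we see that $B$ is Lebesgue null for every $\omega$. By Fubini's theorem, $\P(A-\sum\lambda_ih_i)=0$ for a.e.\ $\lambda$. The Cameron--Martin theorem now gives (\ref{e5.12}).

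Let $\omega\in\Omega_0$ with $\tau<\infty$, and let $\Lambda\subset\V$ be the bounded set of limit points of $\Theta$. Suppose that $\Lambda$ lies within $\eta/2$ of $\K$ and contains a point within $\eta/2$ of $V_0$. By (\ref{e4.6}), $\omega\in A$ for some rational $t_*$ and $r$. So this has probability zero.

Cover each $\K_M$, $M\in\N$, by finitely many of the balls with centre $V_0$ and radius $\eta/2$ from Case 1. We find that a.s.\ $\Lambda$ is contained in no $\K_M$. Thus $\Lambda$ contains a profile $V$ of constant sign. By Theorem \ref{t1}(iii), $\Lambda=\{V\}$ and (\ref{e2.3}) holds.

Finally, since $C(\bar\O)$ is separable, countably many of the balls from Case 2 cover all unstable profiles of constant sign. So $V$ is a.s.\ stable. If $x\ge0$, only Case 2 with $V_0>0$ is needed. $\Box$

\section{Proof of Theorem \ref{t3}}
By symmetry it suffices to treat $V>0$.

\smallskip
\emph{Step 1: a basin of attraction.} We claim that there are $T,\ep>0$ with the following property. If a strong solution on $[0,T]$ satisfies
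\begin{equation}\label{e6.1}
|X(0)-V^p|_{1+\alpha}\le\ep,\qquad\|\mu(t)-\mu(s)\|\le\ep|t-s|^{1/3},
\end{equation}
then $\tau<T$ and (\ref{e2.3}) holds with this $V$.

By (\ref{e4.1}), we can fix $T$ so that $\tau<T$ for all small $\ep$. Normalize $\mu(\tau)=0$. By (\ref{e4.3}), $R(t)\le e^{C\ep}R(0)$ for all $t<\tau$.

The curve $\zeta=(-\Delta)^{-1}Y/|Y|_{-1}$ is continuous on the unit sphere of $H^1_0$. H\"older's inequality gives $|Y|_{-1}=\langle Y,\zeta\rangle\le|Y|_{1+\alpha}|\zeta|_q$, that is, $|\zeta|_q\ge1/R$. Equality holds for $Y=V^p$, which corresponds to $\zeta_0=V/|\nabla V|_2$. Hence, as $\ep\to0$, we have $\zeta(0)\to\zeta_0$ and $\inf_{t<\tau}|\zeta(t)|_q\ge|\zeta_0|_q-o(1)$.

The Hessian of $|\cdot|_q$ on the sphere at $\zeta_0$ is a negative multiple of $|\nabla\phi|_2^2-\theta\langle b\phi,\phi\rangle$, $\phi\perp V$. Since $\nu_2>\theta$, $\zeta_0$ is a nondegenerate local maximum. So there is a closed ball around $\zeta_0$ in the sphere that contains no other critical point, and on whose boundary $\sup|\cdot|_q<|\zeta_0|_q$. For small $\ep$ the curve $\zeta$ stays in this ball.

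If $V'$ is a limit point of $\Theta$, then $V'/|\nabla V'|_2$ is a critical point in the ball. So $V'$ is a positive multiple of $V$, and $V'=V$ by (\ref{e2.1}). The pathwise argument of Section 4 gives (\ref{e2.3}), and the claim is proved.

\smallskip
\emph{Step 2: multiplication.} Let $\mathcal A$ be the closure in $L^{1+\alpha}(\O)$ of the union over $t\ge0$ of the supports of the laws of $X(t)$. Then $x\in\mathcal A$. We claim that
\begin{equation}\label{e6.2}
y\in\mathcal A,\quad0\le\chi\in L^\infty(\O)\quad\Longrightarrow\quad\chi y\in\mathcal A.
\end{equation}
By our assumption, $\chi$ is a bounded a.e.\ limit of functions $e^g$ with $g\in\mbox{span}\{f_k\}$. So we may take $\chi=e^g$.

For $h>0$ choose $t$ with $\P(|X(t)-y|_{1+\alpha}\le h)>0$. The event
$$\sup_{s\le h}\|W(t+s)-W(t)-sg/h\|\le h$$
has positive probability and is independent of $X(t)$. On the intersection of the two events, normalize $\mu(t)=0$. By (\ref{e3.2}) and (\ref{e3.3}),
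$$|Y(t+h)-X(t)|_{-1}\le C\sqrt h,\qquad|Y(t+h)|_{1+\alpha}^{1+\alpha}\le|X(t)|_{1+\alpha}^{1+\alpha}+Ch,$$
with a deterministic $C$ independent of $h\le1$. Since $L^{1+\alpha}$ is uniformly convex, $Y(t+h)\to y$ in $L^{1+\alpha}$ as $h\to0$, uniformly on these events. So $X(t+h)\to e^gy$, which proves (\ref{e6.2}).

\smallskip
\emph{Step 3: reaching the basin.} Let $Z$ be the strong solution with $\mu=0$ and $Z(0)=x_+\in D$. It becomes extinct by (\ref{e4.1}). By Theorem \ref{t1}(iii) and Hopf's lemma, there is $t_*>0$ with $V^p\le CZ(t_*)$.

By (\ref{e6.2}), $r^\theta x_+\in\mathcal A$ for every $r>0$. Fix $\delta>0$ and take $r$ small. For some $t$, with positive probability,
$$|r^{-\theta}X(t)-x_+|_{1+\alpha}\le\delta,\qquad\sup_{s\le rt_*}\|\mu(t+s)-\mu(t)\|\le\delta .$$
On this event, compare the rescaled solution with $Z$ by Lemma \ref{l3.2}, with $F=\pm(L_\mu-\Delta)Z^{[\alpha]}$. By (\ref{e3.2}),
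$$|r^{-\theta}X(t+rt_*)-Z(t_*)|_1\le C\delta.$$
By Lemma \ref{l3.1}(a) this difference is bounded in $L^\infty$, so it is small in $L^{1+\alpha}$. Since $\mathcal A$ is a closed cone, $Z(t_*)\in\mathcal A$. By (\ref{e6.2}), $r^\theta V^p\in\mathcal A$ for every $r>0$.

For small $r$, the path $\mu(t+r\,\cdot)$ satisfies the second condition in (\ref{e6.1}) with positive probability, independently of $X(t)$. For a suitable $t$, $r^{-\theta}X(t)$ satisfies the first with positive probability. Step 1, applied to $r^{-\theta}X(t+r\,\cdot)$, completes the proof. $\Box$

\end{document}
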